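\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{An Exponential Gap is Necessary and Sufficient for Approximating Gaussian Relay Networks by Linear Deterministic Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how well a Gaussian relay network can be approximated by a linear deterministic relay network when the alphabets and transfer matrices may be chosen freely. We show that every Gaussian hop with $N$ transmitters and $N$ receivers has a linear model whose cut values are all correct to within a gap independent of the channel gains. The best such gap lies between $2^{N^{2}/9-O(N)}$ and $2^{O(N^{6}\log N)}$ bits. We also show that no model built one link at a time has a bounded gap, even with four transmitters and three receivers. The lower bounds hold over all finite fields and all finite abelian groups.
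\end{abstract}

\section{Introduction}

Much of what is known about the capacity of wireless networks was found by first solving a simpler problem. In the \emph{linear deterministic relay network} (LDRN) of Avestimehr, Diggavi, and Tse \cite{adt}, signals are vectors over a finite field, links are matrices, and there is no noise. The value of a cut is then a rank, and linear algebra and matroid theory become available. This has led to polynomial--time constructions of capacity--achieving codes for unicast sessions \cite{amaudruz,goemans} and multicast sessions \cite{ebrahimi,yazdi}. The interest of these results for wireless communication rests on the fact that some Gaussian networks are within a constant gap of their LDRNs. It is natural to ask whether a suitable LDRN can be found for every Gaussian network.

In a layered network the value of a cut is a sum over hops, so the question concerns one hop. Suppose that transmitter $j$ sends a complex signal $x_{j}$ of unit power and receiver $i$ observes
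\[
y_{i}=\sum_{j}h_{ij}x_{j}+z_{i},
\]
where the $z_{i}$ are independent standard complex Gaussian variables. Let $H(B,A)$ be the submatrix of $H=[h_{ij}]$ with receivers $B$ and transmitters $A$. The corresponding cut value is
\[
C_{H}(B,A)=\log\det\left(I+H(B,A)H(B,A)^{*}\right).
\]
All logarithms are to base 2.

A \emph{linear model} of the hop consists of finite abelian groups $X_{j}$ and $Y_{i}$, homomorphisms $G_{ij}:X_{j}\to Y_{i}$, and a real number $\lambda>0$. Receiver $i$ observes $\sum_{j}G_{ij}x_{j}$, and $\lambda$ is the number of uses of the model per use of the Gaussian channel. With $G(B,A)$ denoting the block matrix $[G_{ij}]_{i\in B,j\in A}$, the cut values and the \emph{gap} of the model are
\[
\rho(B,A)=\lambda\log|\operatorname{im}G(B,A)|\qquad\text{and}\qquad\max_{A,B}|\rho(B,A)-C_{H}(B,A)|.
\]
A hop of an LDRN is the case where the groups are vector spaces and $\lambda=1$. The general definition also allows blocks of channel uses and integer arithmetic with carries, as in $\mathbb{Z}/2^{n}\mathbb{Z}$.

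We compare all cut values because any single capacity is trivially matched by a bit pipe. Each cut value has an operational meaning. Join a source to the relays in $A$ and the relays in $B$ to a destination by perfect links, and switch off the other relays. The model then has capacity $\rho(B,A)$, and the Gaussian network has capacity within $N\log N$ bits of $C_{H}(B,A)$, where $N$ bounds the number of relays in a layer. Define
\[
\Gamma(N)=\sup_{H\in\mathbb{C}^{N\times N}}\ \inf\{\text{gap of a linear model of }H\}.
\]

In this paper we prove that $\Gamma(N)$ is finite and that
\[
2^{N^{2}/9-O(N)}\leq\Gamma(N)\leq2^{O(N^{6}\log N)}.
\]
The models that attain a bounded gap depend on the whole matrix $H$, and their characteristic grows with $N$. We show that both features are necessary. If each transfer matrix is determined by the gain of its own link, then gains of size at most $S$ force a gap $\Omega(\log S/\log\log S)$ on a $3\times4$ hop. If the characteristic is fixed, then a hop of fixed size forces a gap $\Omega(\log S)$.

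Earlier work has examined particular models. The shift model of \cite{adt} is within a constant gap of the two--user interference channel \cite{bresler}, but it has an unbounded gap on a $2\times2$ MIMO channel \cite{adt}. Anand and Kumar \cite{anand1,anand2} gave further counterexamples and observed that moving the shift model to a larger prime field does not help. Niesen and Maddah-Ali \cite{niesen} replaced shifts by triangular Toeplitz matrices and used them to approximate the capacity of the X--channel outside a small set of gains. Our models are also triangular Toeplitz, with different entries. The truncated model of \cite{adt} and the discrete superposition model of \cite{anand1,anand2} approximate the capacity of every relay network with $N$ nodes to within $O(N\log N)$ bits, but they are not linear. To our knowledge it was not known whether some other linear model could do as well. Our results show that none can.

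The proofs use several known ideas. Encoding arithmetic by linear dependencies goes back to von Staudt. It was developed for block matrices in \cite{kpy} and for approximate rank conditions in \cite{ky}. Repeated squaring was combined with such encodings in \cite{gps} to force doubly exponential coordinates. Our example for a fixed characteristic is a form of the non--Fano configuration used in network coding in \cite{dfz}. The new step in the lower bound is Lemma \ref{lem:unit}, which keeps the accumulated error linear in the number of squarings. The upper bound compares an amoeba with its logarithmic limit set \cite{bergman}, which we describe by boundary divisors as in \cite{hkt}. Explicit distance bounds for hypersurfaces appear in \cite{aknr}, whereas our variety has exponentially large codimension.

Section \ref{sec:hop} shows that any accurate linear model must imitate the arithmetic of the channel gains. We derive the lower bounds from this in Section \ref{sec:lower} and construct our models in Section \ref{sec:upper}.

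\section{\label{sec:hop}A single hop}

In this section and the next we number transmitters and receivers from $0$. We take $H=Sa$, where $S\geq2$ and $a=[a_{ij}]$ has entries in $[0,1]$, with $a_{0j}=a_{i0}=1$ for all $i$ and $j$. Fix a linear model of $H$ with gap at most $\Gamma$. Fix also an integer $s\geq2$ and put
\[
\delta=2\Gamma+2s\log(s+1).
\]

Call $\|U\|=\lambda\log|U|$ the \emph{size} of a finite abelian group $U$. We say that a property holds for \emph{all but $\epsilon$} of $U$ if it holds on a subgroup $U'$ with $\|U/U'\|\leq\epsilon$, and we call $\epsilon$ the cost. Costs at most add when subgroups are intersected. They do not increase when we take the preimage under any homomorphism, or the image under a surjective one.

We will often extend an element by witnesses that satisfy homogeneous linear equations. The extended tuples form a group which maps onto the group of extendable elements. Hence the costs of successive restrictions and extensions also add.

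\begin{lem}\label{lem:pivot}
Suppose that $|A|,|B|\leq s+1$, that $a(B,A)$ has rank $r\leq s$, and that it contains an $r\times r$ identity submatrix $a(B_{0},A_{0})$, called the pivot. Then the following hold.
\begin{enumerate}
\item[(R)] Of the inputs at $A$ with zero output at $B_{0}$, all but $\delta$ have zero output at $B$.
\item[(T)] For all but $\delta$ of the inputs at $A$, some input at $A_{0}$ gives the same output at $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $a(B,A)$ has $r$ nonzero singular values, each at most $s+1$. Therefore
\[
C_{H}(B,A)\leq r\log(1+S^{2})+2r\log(s+1),\qquad C_{H}(B_{0},A_{0})=r\log(1+S^{2}),
\]
and so $\rho(B,A)-\rho(B_{0},A_{0})\leq\delta$. The cost in (R) is $\rho(B,A)-\rho(B_{0},A)$, and the cost in (T) is $\rho(B,A)-\rho(B,A_{0})$. Both are at most $\delta$ because $\rho$ is monotone in each argument.
\end{proof}

The case $r=0$ says that a link of gain zero has zero output for all but $\delta$ of its inputs.

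To each cell $(i,j)$ with $i,j\geq1$ we attach the subgroup
\[
R_{ij}=\left\{ (G_{0j}x,\;G_{00}v):x\in X_{j},\ v\in X_{0},\ G_{ij}x=G_{i0}v\right\}
\]
of $Y_{0}\times Y_{0}$, and we call $(x,v)$ a witness of the pair. In the noiseless Gaussian hop the same definition would give the graph of multiplication by $a_{ij}$.

For subgroups $R,R'$ of $Y_{0}\times Y_{0}$ write $R\preceq_{\epsilon}R'$ if all but $\epsilon$ of $R$ lies in $R'$, and let
\[
RR'=\{(y,y''):(y,y')\in R\text{ and }(y',y'')\in R'\text{ for some }y'\}.
\]
By the rules above, $\preceq$ is transitive with costs adding. Likewise $R\preceq_{\epsilon}Q$ and $R'\preceq_{\epsilon'}Q'$ imply $RR'\preceq_{\epsilon+\epsilon'}QQ'$.

\begin{lem}\label{lem:arith}
Let all indices below be positive.
\begin{enumerate}
\item If two cells in a common row or column have equal entries, then their subgroups $R$ and $R'$ satisfy $R\preceq_{\delta}R'$.
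\item If $i\neq i'$, $j\neq j'$, $a_{ij}=1$, and $a_{i'j'}=a_{ij'}a_{i'j}$, then $R_{i'j'}\preceq_{2\delta}R_{ij'}R_{i'j}$.
\item Suppose that rows $i_{1},\dots,i_{s}$ and columns $j_{1},\dots,j_{s}$ form an identity matrix, and that $\sum_{l}a_{i_{l}j}=1$ for a further column $j$. Of the tuples $(y,y_{1},\dots,y_{s})$ with $(y,y_{l})\in R_{i_{l}j}$ for every $l$, all but $(s^{2}+s)\delta$ satisfy $y=y_{1}+\dots+y_{s}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Suppose that $a_{ij}=a_{i'j}$. Apply (R) to rows $\{i,i'\}$ and columns $\{0,j\}$ with pivot $(i,0)$. All but $\delta$ of the pairs $(x,v)$ with $G_{ij}x=G_{i0}v$ also satisfy $G_{i'j}x=G_{i'0}v$. Hence $R_{ij}\preceq_{\delta}R_{i'j}$.

Suppose instead that $a_{ij}=a_{ij'}$. Apply (T) to rows $\{0,i\}$ and columns $\{j,j'\}$ with pivot $(0,j')$. For all but $\delta$ of the witnesses $(x,v)$ there is an $x'$ with $G_{0j'}x'=G_{0j}x$ and $G_{ij'}x'=G_{ij}x$. Hence $R_{ij}\preceq_{\delta}R_{ij'}$.

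2. Let $(x',v'')$ be a witness for $R_{i'j'}$. Apply (T) to rows $\{i,i'\}$ and columns $\{j,j'\}$ with pivot $(i,j)$. At cost $\delta$ we obtain $x\in X_{j}$ with
\[
G_{ij}x=G_{ij'}x',\qquad G_{i'j}x=G_{i'j'}x'.
\]
Apply (T) to rows $\{0,i\}$ and columns $\{0,j\}$ with pivot $(0,0)$. At cost $\delta$ we obtain $v'\in X_{0}$ with
\[
G_{00}v'=G_{0j}x,\qquad G_{i0}v'=G_{ij}x.
\]
Now $(x',v')$ is a witness for $R_{ij'}$ and $(x,v'')$ is a witness for $R_{i'j}$. The two pairs compose to $(G_{0j'}x',G_{00}v'')$.

3. Let $(x_{l},v_{l})$ be a witness of $(y,y_{l})\in R_{i_{l}j}$. We make four restrictions.

First, $G_{0j}(x_{l}-x_{1})=0$. Apply (R) to rows $\{0,i_{l}\}$ and column $j$ with pivot $(0,j)$. At total cost $(s-1)\delta$ we have $G_{i_{l}j}x_{1}=G_{i_{l}j}x_{l}$ for every $l$.

Second, rows $\{0,i_{1},\dots,i_{s}\}$ and columns $\{j_{1},\dots,j_{s},j\}$ form a matrix of rank $s$, because row $0$ is the sum of the others. By (T), at cost $\delta$ there are inputs $u_{l}\in X_{j_{l}}$ which together give the same outputs as $x_{1}$ in these rows.

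Third, at total cost $s(s-1)\delta$ we have $G_{i_{l}j_{l'}}u_{l'}=0$ whenever $l\neq l'$, because these links have gain zero. At this point
\[
\sum_{l}G_{0j_{l}}u_{l}=y,\qquad G_{i_{l}j_{l}}u_{l}=G_{i_{l}0}v_{l}\quad\text{for every }l.
\]

Fourth, apply (R) to rows $\{0,i_{l}\}$ and columns $\{0,j_{l}\}$ with pivot $(i_{l},0)$. At total cost $s\delta$ we have $G_{0j_{l}}u_{l}=G_{00}v_{l}=y_{l}$ for every $l$. Thus $y=\sum_{l}y_{l}$, and the four costs add to $(s^{2}+s)\delta$.
\end{proof}

\section{\label{sec:lower}A lower bound for all linear models}

We take $s=2$ until the last subsection, so that $\delta\leq2\Gamma+7$. Our gains come from the numbers
\[
\theta_{0}=\frac{\sqrt{5}-1}{2},\qquad\theta_{t}=\theta_{t-1}^{2}\quad(t\geq1).
\]
They satisfy $\theta_{0}+\theta_{1}=1$. Since $\theta_{1}<1/2$, we also have $\theta_{k}\leq2^{-2^{k-1}}$ for $k\geq1$. In the Gaussian hop, multiplication by $\theta_{k}$ therefore pushes exponentially many bits below the noise level.

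On the other hand, $\theta_{k}$ is a root of an integer polynomial with constant term $1$, and a group endomorphism satisfying such an equation is injective. The next lemma shows that this obstruction survives when every relation holds only approximately.

\begin{lem}\label{lem:unit}
Let $Z,P,R_{1},\dots,R_{k}$ be subgroups of $Y_{0}\times Y_{0}$ such that
\begin{enumerate}
\item all but $6\delta$ of the triples $(y,y',y'')$ with $(y,y')\in Z$ and $(y,y'')\in P$ satisfy $y=y'+y''$,
\item $R_{1}\preceq_{\delta}P$ and $R_{1}\preceq_{6\delta}ZZ$,
\item $R_{t+1}\preceq_{6\delta}R_{t}R_{t}$ for $1\leq t<k$.
\end{enumerate}
Then the group $\{y:(y,0)\in R_{k}\}$ has size at most $(12k+8)\delta$.
\end{lem}

\begin{proof}
Define integers $L_{1}=3$ and $L_{t+1}=L_{t}^{2}-2$. Call a sequence a chain of $R_{t}$ if each consecutive pair lies in $R_{t}$. Let
\[
W_{t}=\{y_{2}-L_{t}y_{1}+y_{0}:(y_{0},y_{1},y_{2})\text{ is a chain of }R_{t}\}.
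\]
This is a subgroup of $Y_{0}$. We prove by induction that $\|W_{t}\|\leq(12t+8)\delta$.

\textbf{Initialization:} Let $(y_{0},y_{1},y_{2})$ be a chain of $R_{1}$. At cost $6\delta$ there is a $u$ with $(y_{0},u)\in Z$ and $(u,y_{1})\in Z$. The pairs $(y_{0},y_{1})$ and $(y_{0}-y_{1},y_{1}-y_{2})$ lie in $R_{1}$, so at cost $2\delta$ they lie in $P$.

Hypothesis 1 applied to $(y_{0},u,y_{1})$ gives $u=y_{0}-y_{1}$ at cost $6\delta$. It then applies to $(u,y_{1},y_{1}-y_{2})$ and gives $u=2y_{1}-y_{2}$ at cost $6\delta$. Hence $y_{2}-3y_{1}+y_{0}=0$ for all but $20\delta$ of the chains, and so $\|W_{1}\|\leq20\delta$.

\textbf{Inductive Step:} Let $(y_{0},y_{2},y_{4})$ be a chain of $R_{t+1}$. At cost $12\delta$ it extends to a chain $(y_{0},y_{1},y_{2},y_{3},y_{4})$ of $R_{t}$. For such a chain
\[
y_{4}-L_{t+1}y_{2}+y_{0}=(y_{4}-L_{t}y_{3}+y_{2})+L_{t}(y_{3}-L_{t}y_{2}+y_{1})+(y_{2}-L_{t}y_{1}+y_{0}).
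\]
All three terms on the right lie in the same subgroup $W_{t}$. Therefore all but $12\delta$ of $W_{t+1}$ lies in $W_{t}$, and $\|W_{t+1}\|\leq\|W_{t}\|+12\delta$.

Finally, if $(y,0)\in R_{k}$, then $(y,0,0)$ is a chain of $R_{k}$, and so $y\in W_{k}$.
\end{proof}

Suppose that the hypotheses of Lemma \ref{lem:unit} hold, that $R_{k}$ belongs to a cell $(i,j)$ with entry $\theta_{k}$, and that $\log S\leq2^{k-1}$. Witnesses with $v=0$ show that $\{y:(y,0)\in R_{k}\}$ contains $G_{0j}(\ker G_{ij})$. Since $S\theta_{k}\leq1$, the size of this group is
\[
\rho(\{0,i\},\{j\})-\rho(\{i\},\{j\})\geq(2\log S-\Gamma)-(1+\Gamma).
\]
The lemma now gives $2\log S-1-2\Gamma\leq(12k+8)(2\Gamma+7)$, and therefore
\begin{equation}
\Gamma\geq\frac{\log S}{12k+9}-4.\label{eq:main}
\end{equation}
We next arrange these hypotheses in two ways.

\subsection*{Models that depend on the whole channel matrix}

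\begin{thm}\label{thm:lower}
Let $N\geq7$ and $k=\lfloor(N-1)/3\rfloor^{2}-1$. There is an $N\times N$ hop with nonnegative real gains for which every linear model has gap at least
\[
\frac{2^{k-1}}{12k+9}-4.
\]
In particular $\Gamma(N)\geq2^{N^{2}/9-O(N)}$ as $N\to\infty$.
\end{thm}

\begin{proof}
Let $n=\lfloor(N-1)/3\rfloor$ and $\log S=2^{k-1}$. We may assume $N=3n+1$, because a model of a hop restricts to a model of any submatrix with no larger gap.

Divide rows and columns $1,\dots,3n$ into an $n\times n$ array of $3\times3$ tiles. List the tiles along the first band from left to right, along the second band from right to left, and so on. Consecutive tiles then occupy the same rows or the same columns. Fill the tiles in this order with $T_{0},T_{1},\dots,T_{k}$, where
\[
T_{0}=\begin{bmatrix}1&0&\theta_{0}\\0&1&\theta_{1}\\0&0&0\end{bmatrix},\qquad
T_{t}=\begin{bmatrix}1&\theta_{t-1}&\theta_{t-1}\\\theta_{t-1}&\theta_{t}&\theta_{t-1}\\\theta_{t-1}&\theta_{t-1}&\theta_{t-1}\end{bmatrix}\quad(t\geq1).
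\]
Let $Z$ and $P$ be the subgroups of the cells of $T_{0}$ containing $\theta_{0}$ and $\theta_{1}$. Let $R_{t}$ be the subgroup of the center of $T_{t}$.

Part 3 of Lemma \ref{lem:arith} gives hypothesis 1 of Lemma \ref{lem:unit}, and part 1 gives $R_{1}\preceq_{\delta}P$. By part 2, all but $2\delta$ of $R_{t}$ lies in the product of the subgroups of positions $(1,2)$ and $(2,1)$ of $T_{t}$.

It remains to compare these two positions with a target cell, which is the cell of $Z$ if $t=1$ and the center of $T_{t-1}$ if $t\geq2$. By part 1 each move between equal entries in a row or column costs $\delta$. There are three cases.
\begin{enumerate}
\item If $t=1$, the target is in line with the top row of $T_{t}$. Move there directly from $(1,2)$, and from $(2,1)$ through $(2,3)$ and $(1,3)$.
\item If $t\geq2$ and the two tiles share their rows, the target is in line with the middle row. Move there directly from $(2,1)$, and from $(1,2)$ through $(1,3)$ and $(2,3)$.
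\item If the two tiles share their columns, the target is in line with the middle column. Move there directly from $(1,2)$, and from $(2,1)$ through $(3,1)$ and $(3,2)$.
\end{enumerate}
Each case uses four moves, so the total cost is $6\delta$. Hypotheses 2 and 3 follow, and \eqref{eq:main} gives the theorem.
\end{proof}

\subsection*{Link--by--link models}

A \emph{link--by--link model at level $S$} fixes $\lambda$ and the groups $X_{j},Y_{i}$. It then assigns a homomorphism $G_{ij}(h)$ to each position $(i,j)$ and each gain $h$ with $|h|\leq S$. All of these choices may depend on $S$. Its gap is the supremum of the gaps of the models $[G_{ij}(h_{ij})]$ over all matrices $H$ with gains in this range. The shift model has this form.

\begin{thm}\label{thm:local}
For $S\geq2$, every link--by--link model at level $S$ for four transmitters and three receivers has gap at least
\[
\frac{\log S}{12\log\log S+33}-4.
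\]
\end{thm}

\begin{proof}
All gains in row $0$ and column $0$ equal $S$. Hence the subgroup of a cell depends only on its position and its entry $\theta$, and we write it as $R_{ij}(\theta)$. We may therefore use a different matrix $a$ in each application of Lemma \ref{lem:arith}. Put
\[
Z=R_{13}(\theta_{0}),\qquad R_{t}=R_{23}(\theta_{t}),\qquad P=R_{1}.
\]
Part 3 applied to the first two rows of $T_{0}$ gives hypothesis 1 of Lemma \ref{lem:unit}. Part 2 with $a_{12}=1$ gives
\[
R_{t}\preceq_{2\delta}R_{13}(\theta_{t-1})R_{22}(\theta_{t-1}).
\]
If $t\geq2$, move each factor to position $(2,3)$ at cost $\delta$. If $t=1$, move the second factor through $(2,3)$ to $(1,3)$ at cost $2\delta$. This gives hypotheses 2 and 3. Now use \eqref{eq:main} with $k=\lceil\log\log S\rceil+1$.
\end{proof}

The cut values of this hop are themselves $O(\log S)$. In the worst case, a link--by--link model thus improves on the all--zero model by a factor of at most $O(\log\log S)$.

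\subsection*{Models of a fixed characteristic}

\begin{thm}\label{thm:char}
Let $p$ be a prime and $S\geq2$. There is a $(p+1)\times(p+2)$ hop with gains at most $S$ for which every linear model over a field of characteristic $p$ has gap at least
\[
\frac{\log S}{(p+1)^{2}}-p\log(p+1).
\]
\end{thm}

\begin{proof}
Take $s=p$. Let rows and columns $1,\dots,p$ of $a$ form an identity matrix, and let $a_{l,p+1}=1/p$ for $1\leq l\leq p$.

By part 1 of Lemma \ref{lem:arith}, all but $(p-1)\delta$ of the pairs $(y,y')\in R_{1,p+1}$ lie in every $R_{l,p+1}$. By part 3, at a further cost $(p^{2}+p)\delta$ they satisfy $y=py'=0$. The projection of $R_{1,p+1}$ on its first coordinate therefore has size at most $(p^{2}+2p-1)\delta$.

Now apply (T) to row $1$ and columns $\{0,p+1\}$ with pivot $(1,0)$. All but $\delta$ of the elements of $X_{p+1}$ occur in a witness. The same projection therefore has size at least
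\[
\rho(\{0\},\{p+1\})-\delta\geq2\log S-\Gamma-\delta.
\]
Since $\Gamma\leq\delta$, we obtain $2\log S\leq(p+1)^{2}\delta$. Substituting the value of $\delta$ gives the bound.
\end{proof}

\section{\label{sec:upper}A linear model for every Gaussian network}

Let $N\geq2$ and $d=N^{2}$. Let $f_{1},\dots,f_{m}$ be the nonempty square minors of an $N\times N$ matrix, regarded as integer polynomials in its $d$ entries. Let $\mathcal{X}$ be the variety of matrices on which no $f_{l}$ vanishes. It is dense, and $C_{H}$ is continuous in $H$. At the price of one bit in the gap we may therefore assume that $H\in\mathcal{X}$.

Put $w(H)=(\log|f_{l}(H)|)_{l}\in\mathbb{R}^{m}$. Distances in $\mathbb{R}^{m}$ are measured in the maximum norm. For $w\in\mathbb{R}^{m}$ let $\psi_{w}(B,A)$ be the maximum of $0$ and the numbers $w_{l}$ for which the minor $f_{l}$ lies inside rows $B$ and columns $A$. As a function of $w$ it is positively homogeneous and $1$--Lipschitz.

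By the Cauchy--Binet formula, $\det(I+H(B,A)H(B,A)^{*})$ equals $1$ plus the sum of $|f_{l}(H)|^{2}$ over these minors. There are at most $4^{N}$ terms in all, so
\begin{equation}
0\leq C_{H}(B,A)-\psi_{2w(H)}(B,A)\leq2N.\label{eq:binet}
\end{equation}
We will look for a matrix of Laurent series whose minors have degrees nearly proportional to $w(H)$.

\subsection*{From Laurent series to transfer matrices}

The degree of a nonzero element of $\mathbb{F}_{p}((t))$ will mean minus its order in $t$.

\begin{lem}\label{lem:toeplitz}
Let $\Phi$ be an $N\times N$ matrix over $\mathbb{F}_{p}((t))$ whose minors are nonzero, and let $\nu\in\mathbb{Z}^{m}$ be the vector of their degrees. There is an LDRN hop over $\mathbb{F}_{p}$ with $\operatorname{rank}G(B,A)=\psi_{\nu}(B,A)$ for all $A$ and $B$.
\end{lem}

\begin{proof}
Write $\mathcal{O}=\mathbb{F}_{p}[[t]]$, and let $n\geq1$ bound the degrees of the entries. Take $X_{j}=\mathcal{O}/t^{n}\mathcal{O}$ and $Y_{i}=t^{-n}\mathcal{O}/\mathcal{O}$. Let $G_{ij}$ be multiplication by $\Phi_{ij}$, which is a triangular Toeplitz matrix.

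Invertible row and column operations over $\mathcal{O}$ bring $\Phi(B,A)$ to Smith form, with diagonal entries $t^{-e_{1}},t^{-e_{2}},\dots$ and $e_{1}\geq e_{2}\geq\cdots$. These operations preserve the rank of $G(B,A)$. That rank is therefore
\[
\sum_{r}\max(e_{r},0)=\max_{r\geq0}(e_{1}+\dots+e_{r}).
\]
The sum $e_{1}+\dots+e_{r}$ is the largest degree of an $r\times r$ minor of $\Phi(B,A)$.
\end{proof}

\subsection*{The existence of a bounded gap}

We use Hironaka's theorem \cite{hironaka} in the following form. Every smooth quasi--projective variety over $\overline{\mathbb{Q}}$ is the complement of a simple normal crossings divisor in a smooth projective variety over $\overline{\mathbb{Q}}$.

Choose such a compactification $\overline{\mathcal{X}}$ of $\mathcal{X}$, and let $E_{1},E_{2},\dots$ be the irreducible components of its boundary. Let $\nu_{i}\in\mathbb{Z}^{m}$ have coordinates $\nu_{il}=-\operatorname{ord}_{E_{i}}f_{l}$. Call an index set $I$ \emph{admissible} if some point of $\overline{\mathcal{X}}$ lies on exactly the components $E_{i}$ with $i\in I$. Let $\mathcal{T}$ be the union, over admissible $I$, of the closed cones generated by $\{\nu_{i}:i\in I\}$.

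\begin{lem}\label{lem:cones}
There are a constant $c_{0}$ and an infinite set $\mathcal{P}$ of primes, depending only on $N$, such that
\begin{enumerate}
\item $w(H)$ is within distance $c_{0}$ of $\mathcal{T}$ for every $H\in\mathcal{X}(\mathbb{C})$,
\item for $p\in\mathcal{P}$, admissible $I$, and positive integers $n_{i}$, the vector $\sum_{i\in I}n_{i}\nu_{i}$ is the vector of degrees of the minors of a matrix over $\mathbb{F}_{p}((t))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q\in\overline{\mathcal{X}}(\mathbb{C})$ lie on exactly the components indexed by $I$. There are local coordinates $z$ centered at $Q$ which include a local equation $z_{i}$ of $E_{i}$ for each $i\in I$. The functions $f_{l}$ have no zeros or poles in $\mathcal{X}$, so
\begin{equation}
f_{l}=u_{l}\prod_{i\in I}z_{i}^{-\nu_{il}},\label{eq:monomial}
\end{equation}
where $u_{l}$ is regular and nonzero at $Q$.

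On a small neighborhood of $Q$ we have $|z_{i}|\leq1$, and each $\log|u_{l}|$ is bounded. There $w$ differs by a bounded amount from $\sum_{i\in I}(-\log|z_{i}|)\nu_{i}$, which lies in $\mathcal{T}$. Finitely many such neighborhoods cover the compact space $\overline{\mathcal{X}}(\mathbb{C})$. This proves part 1.

For each admissible $I$ we can choose one such point $Q$, together with its coordinates, over $\overline{\mathbb{Q}}$. Expand each $u_{l}$ as a power series in $z$. Near $Q$ the variety is given by polynomial equations in $z$ and further variables, with a Jacobian in the further variables that is invertible at $Q$. Solving for those variables term by term requires division only by the Jacobian determinant at $Q$. Moreover $u_{l}$ is a ratio of polynomials whose denominator is nonzero at $Q$. All coefficients of all the chosen series therefore lie in a ring generated by finitely many algebraic numbers.

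It follows that there are a number field $K$ and a positive integer $\Delta$ such that $\mathcal{O}_{K}[1/\Delta]$ contains these coefficients and the inverses of the numbers $u_{l}(Q)$. Let $\mathcal{P}$ be the infinite set of primes that split completely in $K$ and do not divide $\Delta$. For $p\in\mathcal{P}$ there is a ring homomorphism $\mathcal{O}_{K}[1/\Delta]\to\mathbb{F}_{p}$.

Apply this homomorphism to the coefficients in \eqref{eq:monomial}. Substitute $t^{n_{i}}$ for $z_{i}$ when $i\in I$, and $0$ for the other coordinates. The image of $f_{l}$ has degree $\sum_{i\in I}n_{i}\nu_{il}$. The matrix entries are among the $f_{l}$, and the substitution preserves the determinant formulas. The images of the entries thus form the matrix required in part 2.
\end{proof}

Suppose that $w(H)$ is within distance $\eta$ of a point $\sum_{i\in I}\beta_{i}\nu_{i}$ of $\mathcal{T}$, where $I$ is admissible and $\beta_{i}\geq0$. Given $p\in\mathcal{P}$ and $\lambda>0$, take
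\[
n_{i}=\left\lfloor \frac{2\beta_{i}}{\lambda\log p}\right\rfloor +1.
\]
Then $(\lambda\log p)\sum_{i\in I}n_{i}\nu_{i}$ is within $2\eta+c_{1}\lambda\log p$ of $2w(H)$, where $c_{1}=\sum_{i}\|\nu_{i}\|_{\infty}$ depends only on $N$. By \eqref{eq:binet} and Lemmas \ref{lem:toeplitz} and \ref{lem:cones}, there is a model over $\mathbb{F}_{p}$ with gap at most
\begin{equation}
2\eta+2N+c_{1}\lambda\log p.\label{eq:gap}
\end{equation}
Taking $\eta=c_{0}$, $\lambda=1$, and one fixed $p\in\mathcal{P}$ proves the following theorem.

\begin{thm}\label{thm:exist}
For every $N$ there are a prime $p$ and a constant $c(N)$ such that every $N\times N$ Gaussian hop has a linear model over $\mathbb{F}_{p}$ with $\lambda=1$ and gap at most $c(N)$.
\end{thm}

\subsection*{An explicit bound on the gap}

The compactness argument gives no estimate of $c_{0}$. We now bound the distance from $w(H)$ to $\mathcal{T}$ directly.

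We use the following case of effective quantifier elimination \cite[Theorem 14.16]{bpr}. Consider a formula over the reals with one block of $n$ existential quantifiers and $q\geq1$ free variables. Suppose that its polynomials have degree at most $D\geq2$ and integer coefficients of at most $b$ bits. Then it is equivalent to a quantifier--free formula whose polynomials have degree $D^{O(n)}$ and integer coefficients of $bD^{O(nq)}$ bits. These two bounds do not depend on the number of polynomials.

\begin{thm}\label{thm:upper}
$\Gamma(N)\leq2^{O(N^{6}\log N)}$, and models over a prime field attain this bound.
\end{thm}

\begin{proof}
By \eqref{eq:gap} with $\lambda$ small, it suffices to show that $w=w(H)$ is within $2^{O(d^{3}\log N)}$ of $\mathcal{T}$.

\emph{Relations among the minors.} Let $D_{1}=2(d+1)(2N)^{d}$. We claim that any $d+1$ of the $f_{l}$ satisfy a nonzero polynomial relation of degree at most $D_{1}$ with small integer coefficients. The coefficients of such a relation solve a homogeneous linear system. The numbers of unknowns and equations are
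\[
U=\binom{D_{1}+d+1}{d+1}\geq\frac{D_{1}^{d+1}}{(d+1)!},\qquad\binom{ND_{1}+d}{d}\leq\frac{(2ND_{1})^{d}}{d!}\leq\frac{U}{2}.
\]
The entries of the system are integers of absolute value at most $(N!)^{D_{1}}$. By Siegel's lemma there is a nonzero integer solution with entries of absolute value at most $U(N!)^{D_{1}}$. The absolute values of the coefficients thus sum to at most $2^{b_{1}}$, where $b_{1}=2^{O(d\log N)}$.

Evaluate this relation at $H$, where no monomial vanishes. Among the monomials that occur, the largest in absolute value is at most $2^{b_{1}}$ times the second largest. Hence any $d+1$ indices support a nonzero integer vector $\alpha$ with
\begin{equation}
\|\alpha\|_{\infty}\leq D_{1},\qquad|\langle\alpha,w\rangle|\leq b_{1}.\label{eq:alpha}
\end{equation}

Let $J$ be a maximal set of indices that supports no such vector. Then $|J|\leq d$. For every $l$ there are an integer $1\leq k_{l}\leq D_{1}$ and a vector $\gamma_{l}\in\mathbb{Z}^{J}$ with $\|\gamma_{l}\|_{\infty}\leq D_{1}$ such that
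\begin{equation}
|k_{l}w_{l}-\langle\gamma_{l},w_{J}\rangle|\leq b_{1}.\label{eq:reduce}
\end{equation}
This is trivial for $l\in J$. For $l\notin J$, maximality gives a vector satisfying \eqref{eq:alpha} on $J\cup\{l\}$, and its coordinate $l$ must be nonzero.

\emph{A set described by few parameters.} Let $\Sigma$ be the set of points $\zeta=(\kappa,\xi)\in\mathbb{R}\times\mathbb{R}^{J}$ for which some $H'\in\mathcal{X}(\mathbb{C})$ satisfies
\begin{equation}
|k_{l}w_{l}(H')-\langle\gamma_{l},\xi\rangle|\leq\kappa\qquad\text{for every }l.\label{eq:sigma}
\end{equation}
In the positive variables $\tau_{0}=2^{\kappa}$ and $\tau_{j}=2^{\xi_{j}}$ these conditions read
\[
\tau_{0}^{-2}\leq|f_{l}(H')|^{2k_{l}}\prod_{j\in J}\tau_{j}^{-2\gamma_{lj}}\leq\tau_{0}^{2}.
\]
They already force $H'\in\mathcal{X}$. After clearing denominators we have a formula with $2d$ quantified real variables and at most $d+1$ free variables. Its degrees and coefficient lengths are $2^{O(d\log N)}$.

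By quantifier elimination, membership in $\Sigma$ depends only on the signs of some integer polynomials in $\tau$. Their degrees are at most $D_{2}$, and in each of them the absolute values of the coefficients sum to less than $2^{b_{2}}$, where
\[
D_{2}=2^{O(d^{2}\log N)},\qquad b_{2}=2^{O(d^{3}\log N)}.
\]

Call $\zeta$ \emph{separated} if $|\langle\mu,\zeta\rangle|\geq b_{2}$ for every nonzero integer vector $\mu$ with $\|\mu\|_{\infty}\leq D_{2}$. At a separated point, each of these polynomials that is not identically zero has the sign of the coefficient of its largest monomial. For $\sigma\geq1$ the point $\sigma\zeta$ is also separated, and it orders the monomials in the same way. Therefore if $\zeta\in\Sigma$ is separated, then $\sigma\zeta\in\Sigma$ for all $\sigma\geq1$.

\emph{Finding a separated point.} Put $\Lambda=3b_{2}(2D_{2}+1)^{d+1}=2^{O(d^{3}\log N)}$ and consider the cube
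\[
\xi\in w_{J}+[0,\Lambda]^{J},\qquad\kappa\in b_{1}+dD_{1}\Lambda+[0,\Lambda].
\]
By \eqref{eq:reduce}, every point of this cube satisfies \eqref{eq:sigma} with $H'=H$. Each slab $|\langle\mu,\zeta\rangle|<b_{2}$ covers at most a fraction $2b_{2}/\Lambda$ of the cube. Together the slabs cover at most two thirds of it. The cube therefore contains a separated point $\zeta=(\kappa,\xi)$.

For $\sigma\geq1$ let $H_{\sigma}$ satisfy \eqref{eq:sigma} at $\sigma\zeta$. Divide those inequalities by $\sigma$ and compare them with the inequalities for $H$ at $\zeta$. This gives
\[
\|w(H_{\sigma})/\sigma-w\|_{\infty}\leq2\kappa.
\]
Since $\mathcal{T}$ is a union of cones, Lemma \ref{lem:cones} places $w(H_{\sigma})/\sigma$ within $c_{0}/\sigma$ of $\mathcal{T}$. Letting $\sigma\to\infty$, we find that $w$ is within $2\kappa=2^{O(d^{3}\log N)}$ of $\mathcal{T}$.
\end{proof}

\subsection*{Networks with many layers}

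Consider a Gaussian network with $M$ layers and at most $N$ single--antenna nodes in each layer. Apply Theorem \ref{thm:exist} to each hop, padded with zeros if necessary. The prime is the same for all hops, so the result is an LDRN over $\mathbb{F}_{p}$ on the same nodes. Every cut value is preserved to within $(M-1)c(N)$ bits, and this remains true after any set of relays is removed.

By \cite{adt}, the multicast capacity of the LDRN equals its smallest source--destination cut value. The same holds for the Gaussian network up to a constant depending only on the number of nodes. A single LDRN therefore gives the multicast capacity of every subnetwork, for every set of destinations, to within a constant depending only on $M$ and $N$. The algorithm of \cite{yazdi} constructs optimal multicast codes for this LDRN.

Our results leave some questions open. The exponents $N^{2}$ and $N^{6}\log N$ in Theorems \ref{thm:lower} and \ref{thm:upper} do not match, and Theorem \ref{thm:upper} does not bound the constant $c(N)$ for $\lambda=1$. We give no efficient algorithm for finding the model, and we do not show how to translate its codes into Gaussian codes. Finally, the lower bounds use algebraically related gains, so they do not exclude small gaps for typical gains.

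\end{document}
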